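# A Wave-Packet Proof of the Geometric Landauer–Büttiker Formula

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Mathematical background. 3. Commutators and a trace formula. 4. Non-equilibrium steady states. 5. The geometric Landauer–Büttiker formula.

> **Abstract.** We consider independent fermions in a sample attached to finitely many infinite reservoirs, in the geometric setting of Ben Sâad and Pillet. We give a short, self-contained proof of their Landauer–Büttiker formula, including the case of unbounded charges. The current is a commutator with the Hamiltonian, and Plancherel's theorem expresses the trace of such a commutator through limits at $t=\pm\infty$. No conjugate operator or propagation estimate is needed. The formula therefore also holds in the presence of singular continuous spectrum, and for ends with growing cross-section.

## 1. Introduction

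When a sample is connected to fermionic reservoirs prepared in different states, particles and energy keep flowing through it. The Landauer–Büttiker formula [L, BILP] gives these steady flows in terms of the one-particle scattering matrix.

Aschbacher, Jakšić, Pautrat and Pillet [AJPP] and Nenciu [N] derived the formula for non-equilibrium steady states (NESS) in the sense of Ruelle [R], using stationary scattering theory. Cornean, Neidhardt, Wilhelm and Zagrebnov [CNWZ] extended it to Hamiltonians that are not bounded below. These works compare the Hamiltonian $H$ with a decoupled Hamiltonian on the same Hilbert space, which conserves the charge of each reservoir.

Ben Sâad and Pillet [BP, Theorem 6.7] proved a geometric version which involves no decoupling. Their proof, the only one we know of, builds on Avron et al. [AEGSS]. It constructs the Møller operators by Mourre theory and replaces the spatial cutoff in the current by a function of the conjugate operator. It then sends this cutoff to infinity, using propagation estimates and uniform trace-norm bounds, and finally computes the diagonal of an integral kernel.

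We show that the cutoff can stay where it is. If $X$ is bounded, $\mathrm i[H,X]$ is trace class and $Z$ is a bounded operator commuting with $H$, then

$$
\operatorname{tr}\big(Z\,\mathrm i[H,X]\big)=\int\operatorname{tr}\big\{z(\varepsilon)\big(x^+(\varepsilon)-x^-(\varepsilon)\big)\big\}\frac{\mathrm d\varepsilon}{2\pi}. \tag{1.1}
$$

Here $z(\varepsilon)$ and $x^\pm(\varepsilon)$ are the fibers at energy $\varepsilon$ of $Z$ and of the limits of $e^{\mathrm itH}Xe^{-\mathrm itH}$ as $t\to\pm\infty$. When $Z$ is the density of the NESS and $X$ is the charge in one reservoir, (1.1) is the Landauer–Büttiker formula. The paper has two objectives:

- To deduce (1.1), together with the existence of the limits, from Plancherel's theorem. Unlike the stationary proofs, this requires no boundary values of resolvents and no representation formula for the scattering matrix.
- To verify its hypothesis in the geometric model. One lemma yields the Møller operators, the trace-class property of the current, and the bound which removes the regularization.

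The main result is Theorem 5.1. It has the conclusion of [BP, Theorem 6.7] under a subset of the hypotheses, and its proof uses no result of [BP]. In particular, Hypotheses (H3) and (H4)(i)–(ii) of that paper are dropped. This also gives the extension to ends with growing cross-section, which is left open in [BP, Section 5.2].

The individual ideas have earlier sources.

- The existence of the limits is Pearson's theorem [P]. We include a version of its standard proof [RS, Theorem XI.7].
- The link between commutators and such limits goes back to Kato [K] and to Carey and Pincus [CP]. We claim no priority for (1.1) as a statement of operator theory.
- The picture of a Fermi sea as a train of wave packets is that of Martin and Landauer [ML].
- The finite rank projections used for the singular spectrum are those of the Weyl–von Neumann argument, as used by Voiculescu [V].
- Integration of the current over all times appears in [BP, Sections 3.4.8 and 6.6], and the binomial expansion in Lemma 4.1 appears in [BP, Appendix A].

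Our contribution is to apply (1.1) directly to the coupled system, and to reduce the geometric input to Lemma 4.1.

The paper is organized as follows:

- Section 2 fixes the notation and lists the textbook facts we use.
- Section 3 proves (1.1).
- Section 4 introduces the model, its scattering theory and its steady states.
- Section 5 states and proves the Landauer–Büttiker formula.

## 2. Mathematical background

Hilbert spaces are separable, and inner products are linear in the second argument. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $\langle x\rangle=(1+x^2)^{1/2}$. The notation $A\equiv B$ means that $A-B$ is trace class.

### 2.1 Spectral representations

Let $H$ and $H'$ be self-adjoint operators on $\mathcal H$ and $\mathcal H'$. An *energy cutoff* for $H$ is the spectral projection $E_H(\Delta)$ of a bounded interval $\Delta$. An *intertwiner* is a bounded operator $B:\mathcal H\to\mathcal H'$ with $e^{\mathrm itH'}B=Be^{\mathrm itH}$ for all $t$.

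We use the spectral theorem in the following form [BS, Chapter 7]. The absolutely continuous subspace $\mathcal H_{\rm ac}=P_{\rm ac}\mathcal H$ is a direct integral $\int^\oplus\mathfrak h(\varepsilon)\,\mathrm d\varepsilon$ on which $H$ acts as multiplication by $\varepsilon$. There are measurable sections $e_1,e_2,\dots$ whose non-zero values at $\varepsilon$ form an orthonormal basis of $\mathfrak h(\varepsilon)$.

An intertwiner $B$ maps $\mathcal H_{\rm ac}$ into $\mathcal H'_{\rm ac}$. It acts there through fibers $b(\varepsilon)$, unique almost everywhere, with $\|b(\varepsilon)\|\le\|B\|$. Passing to fibers respects sums, products, adjoints and absolute values. Statements about fibers are meant for almost every $\varepsilon$.

### 2.2 Unitary groups and scattering theory

For a bounded operator $X:\mathcal H\to\mathcal H'$ and $u\in\mathcal H$, set

$$
u_t=e^{-\mathrm itH}u,\qquad X(t)=e^{\mathrm itH'}Xe^{-\mathrm itH},\qquad \Gamma^\pm(X)=\operatorname*{s-lim}_{t\to\pm\infty}X(t)P_{\rm ac},
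$$

the last whenever the limits exist. Each Hilbert space below carries a single Hamiltonian, so this notation is unambiguous. We use four elementary rules.

- **(Γ1)** $\Gamma^\pm(X)$ is an intertwiner, as one sees by shifting $t$. Its range therefore lies in $\mathcal H'_{\rm ac}$. If $X$ is an intertwiner, then $\Gamma^\pm(X)=XP_{\rm ac}$.
- **(Γ2)** Consequently $\Gamma^\pm(YX)=\Gamma^\pm(Y)\Gamma^\pm(X)$ if the right-hand side exists, and $\Gamma^\pm(X^*)=\Gamma^\pm(X)^*$ if both sides exist.
- **(Γ3)** If $X$ is compact, then $\Gamma^\pm(X)=0$, by the Riemann–Lebesgue lemma.
- **(Γ4)** If $\Gamma^\pm(XE)$ exists (or vanishes) for every energy cutoff $E$, then so does $\Gamma^\pm(X)$, by density.

## 3. Commutators and a trace formula

This section concerns arbitrary self-adjoint operators.

### 3.1 Trace-class commutators

**Definition 3.1.** A bounded operator $X:\mathcal H\to\mathcal H'$ is *admissible* if there is a trace-class operator $\delta(X)$ such that

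$$
\mathrm i(H'v,Xu)-\mathrm i(v,XHu)=(v,\delta(X)u),\qquad u\in\operatorname{Dom}H,\quad v\in\operatorname{Dom}H'. \tag{3.1}
$$

With $C=\delta(X)$, relation (3.1) is equivalent to $X(t)=X+\int_0^tC(s)\,\mathrm ds$. The integrand is norm continuous because $C$ is compact. Thus $X$ is admissible exactly when $X(t)$ is norm differentiable with a trace-class derivative.

It follows that sums, products and adjoints of admissible operators are admissible. Intertwiners are admissible. So is $E'KE$, for $K$ trace class and $E,E'$ energy cutoffs.

**Theorem 3.2.** *Let $X$ be admissible.*

*(i) The limits $\Gamma^\pm(X)$ exist.*

*(ii) Suppose $H'=H$, and let $d(\varepsilon)$ be the fibers of $D=\Gamma^+(X)-\Gamma^-(X)$. Then*

$$
\int\|d(\varepsilon)\|_1\,\mathrm d\varepsilon\le2\pi\|\delta(X)\|_1. \tag{3.2}
$$

*Moreover, for every bounded $Z$ commuting with $H$, with fibers $z(\varepsilon)$,*

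$$
\operatorname{tr}\big(Z\,\delta(X)\big)=\int\operatorname{tr}\big(z(\varepsilon)d(\varepsilon)\big)\frac{\mathrm d\varepsilon}{2\pi}. \tag{3.3}
$$

The proof occupies the next two subsections.

### 3.2 Wave packets

Let $\mathcal U\subset\mathcal H_{\rm ac}$ be the countable family of vectors

$$
u(\varepsilon)=1_{[l,l+1[}(\varepsilon)\,e_m(\varepsilon),\qquad l\in\mathbb Z,\quad m\ge1.
$$

**Lemma 3.3.** *The vectors $u_t$, with $u\in\mathcal U$ and $t\in\mathbb R$, are total in $\mathcal H_{\rm ac}$. Every Hilbert–Schmidt operator $A$ defined on $\mathcal H$ satisfies*

$$
\sum_{u\in\mathcal U}\int\|Au_t\|^2\,\mathrm dt=2\pi\|AP_{\rm ac}\|_2^2. \tag{3.4}
$$

**Proof.** For $v\in\mathcal H$ we have $(u_t,v)=\int e^{\mathrm it\varepsilon}\big(u(\varepsilon),(P_{\rm ac}v)(\varepsilon)\big)\,\mathrm d\varepsilon$. Plancherel's theorem, followed by Parseval's identity in each fiber, gives

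$$
\sum_{u\in\mathcal U}\int|(u_t,v)|^2\,\mathrm dt=2\pi\|P_{\rm ac}v\|^2.
$$

This proves totality. To obtain (3.4), put $v=A^*f$ and sum over $f$ in an orthonormal basis. ∎

### 3.3 Proof of Theorem 3.2

Factor $C=\delta(X)=A_1^*A_2$, with $A_1$ and $A_2$ Hilbert–Schmidt.

**(i)** Fix $u\in\mathcal U$ and $s<t$. The operator $K=X(t)-X(s)=\int_s^tC(a)\,\mathrm da$ is compact, so $K(a)u\to0$ as $a\to\infty$. Integrating the derivative of $\|K(a)u\|^2$ gives

$$
\|Ku\|^2=-2\operatorname{Re}\int_0^\infty\big(K(a)u,\,(C(t+a)-C(s+a))u\big)\,\mathrm da.
$$

For $b\in\{s,t\}$ we have

$$
(K(a)u,\,C(b+a)u)=(A_1e^{-\mathrm ibH'}Ku_a,\ A_2u_{a+b}).
$$

Apply the Cauchy–Schwarz inequality, and then (3.4) with $A=A_1e^{-\mathrm ibH'}K$. Since $\|K\|\le2\|X\|$, we obtain

$$
\|X(t)u-X(s)u\|^2\le8\sqrt{2\pi}\,\|A_1\|_2\,\|X\|\left(\int_s^\infty\|A_2u_a\|^2\,\mathrm da\right)^{1/2}.
$$

By (3.4) with $A=A_2$, the right-hand side tends to $0$ as $s\to+\infty$. Hence $X(t)u$ converges, and so does $X(t)u_a=e^{-\mathrm iaH'}X(t+a)u$ for every $a$. By totality, $\Gamma^+(X)$ exists. Replacing $H,H'$ by $-H,-H'$ gives $\Gamma^-(X)$.

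**(ii)** *The absolutely continuous part.* Polarize (3.4) and use $(u_t,Cu_t)=\frac{\mathrm d}{\mathrm dt}(u,X(t)u)$:

$$
2\pi\operatorname{tr}(P_{\rm ac}C)=\sum_{u\in\mathcal U}\int(u_t,Cu_t)\,\mathrm dt=\sum_{u\in\mathcal U}(u,Du). \tag{3.5}
$$

*The singular part.* We claim that $\operatorname{tr}((I-P_{\rm ac})C)=0$. By inner regularity, each non-zero $w\in\mathcal H_{\rm ac}^\perp$ has $E_H(\Sigma)w\neq0$ for some compact Lebesgue-null set $\Sigma$. Taking a maximal orthogonal family, we may therefore write $\mathcal H_{\rm ac}^\perp$ as an orthogonal sum of cyclic subspaces, each generated by a vector $v$ with spectral support in such a set $\Sigma$. It suffices to show that $\operatorname{tr}(PC)=0$ for the projection $P$ onto one of these subspaces.

Let $P_n$ project onto the span of the mutually orthogonal vectors $E_H(\Delta)v$, where $\Delta$ runs over the half-open dyadic intervals of length $2^{-n}$. Dyadic step functions are dense in $L^2$ of the spectral measure of $v$, so $P_n\to P$ strongly.

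Let $f$ be a unit vector in $\operatorname{Ran}E_H(\Delta)$. Subtracting the midpoint of $\Delta$ from $H$ in (3.1) gives $|(f,Cf)|\le|\Delta|\,\|X\|$. Hence

$$
|\operatorname{tr}(P_nC)|\le\|X\|\sum_{\Delta\cap\Sigma\ne\emptyset}|\Delta|\le\|X\|\,\big|\{x:\operatorname{dist}(x,\Sigma)\le2^{-n}\}\big|\longrightarrow0.
$$

Since $\operatorname{tr}(P_nC)\to\operatorname{tr}(PC)$, the claim follows. We may thus drop $P_{\rm ac}$ from (3.5).

*Conclusion.* The operator $ZX$ is admissible, with $\delta(ZX)=ZC$ and $\Gamma^\pm(ZX)=Z\Gamma^\pm(X)$. Applying the preceding result to it yields

$$
2\pi\operatorname{tr}(ZC)=\sum_{l,m}\int_l^{l+1}\big(e_m(\varepsilon),z(\varepsilon)d(\varepsilon)e_m(\varepsilon)\big)\,\mathrm d\varepsilon. \tag{3.6}
$$

In the polar decomposition $D=U|D|$, the partial isometry $U$ commutes with $H$. For $Z=U^*$ we have $z(\varepsilon)d(\varepsilon)=|d(\varepsilon)|\ge0$, so the right-hand side of (3.6) equals $\int\|d(\varepsilon)\|_1\,\mathrm d\varepsilon$. This proves (3.2). For general $Z$, the bound (3.2) allows us to exchange the sum and the integral in (3.6), which gives (3.3). ∎

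## 4. Non-equilibrium steady states

We now describe the model and derive its scattering theory from Theorem 3.2.

### 4.1 Model and hypotheses

The coupled system has one-particle Hamiltonian $H$ on $\mathcal H$. Reservoir $k\in\{1,\dots,N\}$ is modelled on a self-adjoint operator $\widetilde H_k$ on a space $\widetilde{\mathcal H}_k$. It is attached to the system, at depth $r\ge0$, by a bounded operator $M_k^{(r)}:\widetilde{\mathcal H}_k\to\mathcal H$ with polar decomposition $M_k^{(r)}=J_k^{(r)}\widetilde\chi_k^{(r)}$. Put

$$
\tilde1_k^{(r)}=J_k^{(r)*}J_k^{(r)},\qquad 1_k^{(r)}=J_k^{(r)}J_k^{(r)*},\qquad 1_0^{(r)}=I-\sum_{k=1}^N1_k^{(r)},\qquad M_k=M_k^{(1)}.
$$

We assume the following for every $k$.

**(A1) Submersion.** For $0\le r\le s$ and $l\ne k$,

$$
\tilde1_k^{(r+1)}\le(\widetilde\chi_k^{(r)})^2\le I,\qquad J_k^{(r)*}J_l^{(r)}=0,
$$

$$
\tilde1_k^{(s)}\le\tilde1_k^{(r)},\qquad 1_k^{(s)}\le1_k^{(r)},\qquad J_k^{(r)}\tilde1_k^{(s)}=1_k^{(s)}J_k^{(r)}=J_k^{(s)}.
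$$

**(A2) Coupling.** $M_k$ maps $\operatorname{Dom}\widetilde H_k$ into $\operatorname{Dom}H$, and $HM_k=J_k^{(1)}\widetilde H_k\widetilde\chi_k^{(1)}$ on $\operatorname{Dom}\widetilde H_k$. For $r,s\ge0$, the operator $\tilde1_k^{(r)}-\tilde1_k^{(s)}$ is $\widetilde H_k$-compact.

**(A3) Confinement.** $1_0^{(2)}g(H)$ is trace class for all $g\in C_0^\infty(\mathbb R)$.

**(A4) Regularity.** There is an integer $\nu\ge1$, independent of $k$, with the following properties.

- (i) Let $B_0=\widetilde\chi_k^{(1)}$. For $1\le j\le\nu+1$, the commutator $B_j=[\widetilde H_k,B_{j-1}]$, taken as a form on $\mathcal D_k=\bigcap_n\operatorname{Dom}\widetilde H_k^n$, is given by an operator satisfying $\|B_ju\|\le c\|\langle\widetilde H_k\rangle^{j/2}u\|$.
- (ii) $\tilde1_k^{(1)}B_1=B_1$ and $\tilde1_k^{(2)}B_1=0$.
- (iii) $(\widetilde\chi_k^{(r)}-\widetilde\chi_k^{(s)})(\widetilde H_k+\mathrm i)^{-\nu}$ is trace class for $r,s\ge0$.

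These conditions are contained, in this order, in Hypotheses (H1), (H2), (H4)(iii) and (H5) of [BP], with the same $\nu$.

We record some consequences of (A1). Its first inequality forces $\widetilde\chi_k^{(r)}$ to be the identity on $\operatorname{Ran}\tilde1_k^{(r+1)}$. Together with the definition of the polar decomposition, this gives

$$
\widetilde\chi_k^{(r)}\tilde1_k^{(r)}=\widetilde\chi_k^{(r)},\qquad \widetilde\chi_k^{(r)}\tilde1_k^{(s)}=\tilde1_k^{(s)}\widetilde\chi_k^{(r)}=\tilde1_k^{(s)}\quad(s\ge r+1). \tag{4.1}
$$

The remaining relations in (A1) then imply

$$
1_k^{(s)}M_k=M_k\tilde1_k^{(s)}=J_k^{(s)}\quad(s\ge2),\qquad 1_l^{(s)}J_k^{(r)}=0\quad(l\ne0,k;\ \ r,s\ge0). \tag{4.2}
$$

### 4.2 A simple model

This example is not used in the proofs. Let $\mathfrak M$ be a complete Riemannian manifold made of a compact part and of ends $]0,\infty[\,\times\gamma_k$, where each $\gamma_k$ is a closed manifold. Equip $\mathbb R\times\gamma_k$ with a complete metric which agrees with that of $\mathfrak M$ for $x>1/2$. Let $H$ and $\widetilde H_k$ be the positive Laplacians of these manifolds.

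Choose a smooth $\theta:\mathbb R\to[0,1]$ which vanishes exactly on $]-\infty,0]$ and equals $1$ on $[1,\infty[$. Let $M_k^{(r)}$ multiply by $\theta(x-1-r)$ and transplant the result to $\mathfrak M$.

The algebraic conditions above are then immediate. Each $B_j$, $j\ge1$, is a differential operator of order at most $j$ with coefficients supported in $\{2\le x\le3\}$. The remaining conditions follow from interior elliptic regularity and from the fact that, over a compact set, the Sobolev embedding $H^{2\nu}\subset L^2$ is trace class for $2\nu>\dim\mathfrak M$.

Only completeness is required of the metric at infinity. In particular, ends with metric $\mathrm dx^2+a(x)^2g_{\gamma_k}$ and $a(x)\to\infty$ are allowed.

### 4.3 Trace-class estimates

The next lemma says that, at bounded energy, the sharp cutoffs differ from admissible operators by trace-class terms.

**Lemma 4.1.** *Assume (A1)–(A4). Set $L_k=M_k(\widetilde H_k+\mathrm i)^{-\nu-1}$ and $Y_k=L_kM_k^*$.*

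*(i) $L_k$ and $Y_k$ are admissible.*

*(ii) Let $E$ be an energy cutoff for $H$, and put $G_p=(H+\mathrm i)^pE$. For all $r\ge0$,*

$$
EJ_k^{(r)}\equiv EM_k\equiv G_{\nu+1}L_k,\qquad E1_k^{(r)}\equiv G_{\nu+1}Y_k.
$$

**Proof.** We omit the index $k$. Put $R=(\widetilde H+\mathrm i)^{-1}$, and $V=HM-M\widetilde H$ on $\operatorname{Dom}\widetilde H$. By (A2), $V=J^{(1)}B_1$ on $\mathcal D$, and $VR$ is bounded by the closed graph theorem. Combining (A4)(ii) with (4.1) and (4.2) gives

$$
B_1=(\widetilde\chi^{(0)}-\widetilde\chi^{(2)})B_1,\qquad VR=1_0^{(2)}VR. \tag{4.3}
$$

**(i)** The space $\mathcal D$ is a core for $\widetilde H$. Thus (A4)(i) implies, for $j\le\nu$, that $B_j\mathcal D\subset\operatorname{Dom}\widetilde H$ and $\widetilde HB_j=B_j\widetilde H+B_{j+1}$ on $\mathcal D$. By induction,

$$
(\widetilde H+\mathrm i)^\nu B_1R^{\nu+1}=\sum_{j=0}^\nu\binom\nu jB_{j+1}R^{j+1}
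$$

on $\mathcal D$, and the right-hand side is bounded. By (4.3) and (A4)(iii), the operator

$$
VR^{\nu+1}=J^{(1)}\cdot(\widetilde\chi^{(0)}-\widetilde\chi^{(2)})R^\nu\cdot(\widetilde H+\mathrm i)^\nu B_1R^{\nu+1}
$$

is therefore trace class. So is $V(R^*)^{\nu+1}$, which differs from it by a unitary factor. Assertion (i) follows, because (3.1) holds with

$$
\delta(L)=\mathrm iVR^{\nu+1},\qquad \delta(Y)=\mathrm iHY-\mathrm i(HY^*)^*=\mathrm iVR^{\nu+1}M^*-\mathrm iM\big(V(R^*)^{\nu+1}\big)^*.
$$

**(ii)** Multiply the identity $M=(H+\mathrm i)MR-VR$ by $G_p$ on the left. The term $G_pVR=G_p1_0^{(2)}VR$ is trace class by (A3), so $G_pM\equiv G_{p+1}MR$. Iterating from $p=0$ gives

$$
EM\equiv G_{\nu+1}MR^{\nu+1}=G_{\nu+1}L. \tag{4.4}
$$

Fix $s\ge\max(r,2)$. By (A1) and (4.1),

$$
1^{(2)}-1^{(s)}=M(\widetilde\chi^{(1)}-\widetilde\chi^{(s)})(\tilde1^{(2)}-\tilde1^{(s)})J^{(2)*}.
$$

Hence $E(1^{(2)}-1^{(s)})$ is trace class, by (4.4) and the adjoint of (A4)(iii). Summing over the reservoirs and using (A3), we see that $E1_0^{(s)}$ is trace class.

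Finally, by (A1) and (4.2), left multiplication by any $1_l^{(s)}$ with $l\ge1$ annihilates both $J^{(r)}-M$ and $1^{(r)}-MM^*$. These two operators are thus unchanged by left multiplication by $1_0^{(s)}$. It follows that $EJ^{(r)}\equiv EM$ and $E1^{(r)}\equiv EMM^*$. Together with (4.4), this proves (ii). ∎

### 4.4 Scattering theory

**Proposition 4.2.** *Assume (A1)–(A4).*

*(i) The Møller operators $\Omega_k^\pm=\Gamma^\pm(J_k^{(r)})=\Gamma^\pm(M_k)$ exist and do not depend on $r\ge0$. Their adjoints are $\Gamma^\pm(J_k^{(r)*})=\Gamma^\pm(M_k^*)$.*

*(ii) The limits $\widetilde P_k^\pm=\Gamma^\pm(\tilde1_k^{(r)})$ and $P_k^\pm=\Gamma^\pm(1_k^{(r)})$ exist and are orthogonal projections. They satisfy*

$$
\Omega_k^{\pm*}\Omega_j^\pm=\delta_{kj}\widetilde P_k^\pm,\qquad \Omega_k^\pm\Omega_k^{\pm*}=P_k^\pm,\qquad \sum_kP_k^\pm=P_{\rm ac}.
$$

*(iii) The fibers $\pi_k^\pm(\varepsilon)$ of $P_k^\pm$ satisfy*

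$$
\int\langle\varepsilon\rangle^{-\nu-1}\,\|\pi_k^+(\varepsilon)-\pi_k^-(\varepsilon)\|_1\,\mathrm d\varepsilon<\infty. \tag{4.5}
$$

**Proof.** (i) Let $\widetilde E$ and $E$ be energy cutoffs for $\widetilde H_k$ and $H$, and let $s\ge\max(r,2)$. The operator $M_k\widetilde E=L_k(\widetilde H_k+\mathrm i)^{\nu+1}\widetilde E$ is admissible. By (4.2) and (A2), the operator

$$
(J_k^{(r)}-M_k)\widetilde E=(J_k^{(r)}-M_k)(\tilde1_k^{(0)}-\tilde1_k^{(s)})\widetilde E
$$

is compact. By Lemma 4.1, $J_k^{(r)*}E\equiv M_k^*E\equiv L_k^*G_{\nu+1}^*$, and the last operator is admissible. The assertion now follows from Theorem 3.2(i) and (Γ2)–(Γ4).

(ii) Apply (Γ2) to $J_k^{(r)*}J_j^{(r)}=\delta_{kj}\tilde1_k^{(r)}$ and to $J_k^{(r)}J_k^{(r)*}=1_k^{(r)}$. The same rule shows that $\Gamma^\pm$ sends orthogonal projections to orthogonal projections. The last identity holds because $\Gamma^\pm(1_0^{(2)})=0$, by (A3).

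(iii) By (Γ1) and (Γ2),

$$
\Gamma^\pm(Y_k)=\Omega_k^\pm(\widetilde H_k+\mathrm i)^{-\nu-1}\Omega_k^{\pm*}=(H+\mathrm i)^{-\nu-1}P_k^\pm.
$$

Thus (4.5) follows from (3.2) with $X=Y_k$. ∎

The scattering operator has blocks $S_{kj}=\Omega_k^{+*}\Omega_j^-$. We denote the fibers of $\Omega_k^\pm$, $\widetilde P_k^\pm$ and $S_{kj}$ by $w_k^\pm(\varepsilon)$, $p_k^\pm(\varepsilon)$ and $s_{kj}(\varepsilon)$. The fiber spaces of $\widetilde H_k$ are written $\mathfrak h_k(\varepsilon)$.

### 4.5 The steady states

The observables of the Fermi gas form the algebra $\operatorname{CAR}(\mathcal H)$, with dynamics $\tau^t(a(f))=a(e^{\mathrm itH}f)$. A trace-class operator with singular value decomposition $C=\sum_i\kappa_i\,g_i(f_i,\cdot\,)$ defines the element $\mathrm d\Gamma(C)=\sum_i\kappa_i\,a^*(g_i)a(f_i)$. This series converges in norm.

For each $j$, let $0\le\widetilde T_j\le I$ commute with $\widetilde H_j$, and let $t_j(\varepsilon)$ be its fibers. Fix $r_0\ge0$. The initial state $\omega_T$ is the gauge invariant quasi-free state with

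$$
\omega_T(a^*(g)a(f))=(f,Tg),\qquad T=\sum_jJ_j^{(r_0)}\widetilde T_jJ_j^{(r_0)*}.
$$

A *NESS* is a weak-$*$ limit point of $t^{-1}\int_0^t\omega_T\circ\tau^s\,\mathrm ds$ as $t\to\infty$. Such limit points exist by compactness, and they are $\tau$-invariant. The state $\omega_T^+$ in [BP, Theorem 6.7] is defined as the limit of these averages, so it is a NESS in this sense. We treat all limit points at once, and therefore do not need uniqueness.

**Proposition 4.3.** *Assume (A1)–(A4), and let $\omega^+$ be a NESS. There is a bounded operator $Z$ commuting with $H$ such that $\omega^+(\mathrm d\Gamma(C))=\operatorname{tr}(ZC)$ for all trace-class $C$, and*

$$
ZP_{\rm ac}=\sum_j\Omega_j^-\widetilde T_j\Omega_j^{-*}.
$$

**Proof.** Define $Z$ by $(f,Zg)=\omega^+(a^*(g)a(f))$. It commutes with $H$ because $\omega^+$ is invariant. The first formula follows from the series for $\mathrm d\Gamma(C)$.

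Next, $\omega_T\circ\tau^s(a^*(g)a(f))=(f,T(-s)g)$. By Proposition 4.2 and (Γ2), $\Gamma^-(T)$ exists and equals $\sum_j\Omega_j^-\widetilde T_j\Omega_j^{-*}$. For $g\in\mathcal H_{\rm ac}$, the time averages of $(f,T(-s)g)$ therefore converge to $(f,\Gamma^-(T)g)$. ∎

## 5. The geometric Landauer–Büttiker formula

We define the currents as in [BP], state the theorem, and prove it by one more application of Theorem 3.2.

### 5.1 Charges and conserved currents

A *charge* is a self-adjoint operator $Q$ commuting with $e^{\mathrm itH}$, together with self-adjoint operators $\widetilde Q_k$ commuting with $e^{\mathrm it\widetilde H_k}$, such that for both signs

$$
Q=\sum_k\Omega_k^\pm\widetilde Q_k\Omega_k^{\pm*}\quad\text{on }\mathcal H_{\rm ac}. \tag{5.1}
$$

In [BP, Definition 6.4], this condition is first written as

$$
\lim_{t\to\pm\infty}\sum_k\big(M_k^{(r)*}u_t,\ \widetilde Q_kM_k^{(r)*}u_t\big)=(u,Qu)
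$$

for scattering states $u$, that is, for $u\in\mathcal H_{\rm ac}$. It is then restated and used in the form (5.1). For bounded $\widetilde Q_k$, the passage to (5.1) is immediate from Proposition 4.2(i). For unbounded operators [BP] specifies no domains, and we only need (5.1) as an identity of forms on vectors of bounded energy. By Proposition 4.2, the particle number ($Q=I$, $\widetilde Q_k=I$) and the energy ($Q=H$, $\widetilde Q_k=\widetilde H_k$) are charges.

A charge is *temperate* if $\operatorname{Dom}|H|^\alpha\subset\operatorname{Dom}Q$ for some $\alpha\ge0$. By the closed graph theorem, $Q\langle H\rangle^{-\alpha}$ is then a bounded operator commuting with $H$. Hence $Q$ has fibers $q(\varepsilon)$ with

$$
\|q(\varepsilon)\|\le c\langle\varepsilon\rangle^\alpha. \tag{5.2}
$$

Condition (5.1) enters only through its consequence $\Omega_k^{\pm*}Q\Omega_k^\pm=\widetilde P_k^\pm\widetilde Q_k\widetilde P_k^\pm$. In terms of the fibers $q_k(\varepsilon)$ of $\widetilde Q_k$, this reads

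$$
w_k^{\pm*}\,q\,w_k^\pm=p_k^\pm\,q_k\,p_k^\pm. \tag{5.3}
$$

Formally, the current into reservoir $k$ is $\mathrm i[H,1_k^{(r)}Q1_k^{(r)}]$. To regularize it, take $\eta>0$ and a compactly supported Borel function $g$ with $0\le g\le1$, and set

$$
Q_\eta=Q(1+\eta H^2)^{-\alpha/2},\qquad \Phi^{(r)}_{Q_\eta,g,k}=g(H)\,\mathrm i\big[f(H),\,1_k^{(r)}Q_\eta1_k^{(r)}\big]\,g(H).
$$

Here $f\in C_0^\infty(\mathbb R)$ is any function with $f(x)g(x)=xg(x)$.

**Theorem 5.1.** *Assume (A1)–(A4). Let $\omega^+$ be a NESS and $Q$ a temperate charge, with*

$$
\operatorname{Dom}|H|^\alpha\subset\operatorname{Dom}Q,\qquad \operatorname{Ran}\widetilde T_j\subset\operatorname{Dom}|\widetilde H_j|^{\nu+\alpha+1}\quad(j=1,\dots,N).
$$

*Then $\Phi^{(r)}_{Q_\eta,g,k}$ is trace class for every $r\ge0$. Let $g_n$ be any sequence of compactly supported Borel functions with $0\le g_n\le1$ and $g_n\to1$ almost everywhere. Then*

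$$
\begin{aligned}
&\lim_{n\to\infty}\lim_{\eta\downarrow0}\ \omega^+\big(\mathrm d\Gamma(\Phi^{(r)}_{Q_\eta,g_n,k})\big)\\
&\qquad=\sum_{j=1}^N\int\operatorname{tr}_{\mathfrak h_j(\varepsilon)}\Big\{t_j(\varepsilon)\Big(s_{kj}(\varepsilon)^*q_k(\varepsilon)s_{kj}(\varepsilon)-\delta_{kj}\,p_j^-(\varepsilon)q_j(\varepsilon)p_j^-(\varepsilon)\Big)\Big\}\frac{\mathrm d\varepsilon}{2\pi}.
\end{aligned} \tag{5.4}
$$

*The integrals converge absolutely. In particular, the limit does not depend on $r\ge0$, on the sequence $g_n$, or on the choice of the NESS.*

Taking $\omega^+=\omega_T^+$ and smooth $g_n$ gives [BP, Theorem 6.7], where $s_{kj}(\varepsilon)^*$ is written $s^*_{jk}(\varepsilon)$.

### 5.2 Calculation of the steady current

**Proof of Theorem 5.1.**

*Step 1: the regularized current.* Consider the regularized charge in reservoir $k$,

$$
X=g(H)\,1_k^{(r)}Q_\eta1_k^{(r)}\,g(H).
$$

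Choose an energy cutoff $E$ with $g(H)E=g(H)$. By Lemma 4.1(ii),

$$
X=g(H)\,G_{\nu+1}Y_k\,Q_\eta\,Y_k^*G_{\nu+1}^*\,g(H)+g(H)Kg(H)
$$

with $K$ trace class. The first term is a product of admissible operators, and the second is admissible as well. Hence $X$ is admissible. Since $f(H)g(H)=Hg(H)$, we have $\Phi^{(r)}_{Q_\eta,g,k}=\delta(X)$, which is trace class.

By Proposition 4.2 and (Γ2), $\Gamma^\pm(X)=g(H)^2P_k^\pm Q_\eta P_k^\pm$. Proposition 4.3 and the trace formula (3.3) therefore give

$$
\omega^+\big(\mathrm d\Gamma(\Phi^{(r)}_{Q_\eta,g,k})\big)=\sum_{j=1}^N\int\frac{g(\varepsilon)^2}{(1+\eta\varepsilon^2)^{\alpha/2}}\,F_j(\varepsilon)\,\frac{\mathrm d\varepsilon}{2\pi}, \tag{5.5}
$$

where

$$
F_j=\operatorname{tr}\big(w_j^-t_jw_j^{-*}\,d_k\big),\qquad d_k=\pi_k^+q\,\pi_k^+-\pi_k^-q\,\pi_k^-.
$$

*Step 2: removal of the regularization.* Write

$$
d_k=(\pi_k^+-\pi_k^-)\,q\,\pi_k^++\pi_k^-\,q\,(\pi_k^+-\pi_k^-).
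$$

By (4.5), $d_k(\varepsilon)$ is trace class. The hypothesis on $\widetilde T_j$ and the closed graph theorem give $\|t_j(\varepsilon)\|\le c\langle\varepsilon\rangle^{-\nu-\alpha-1}$. With (5.2) we obtain

$$
|F_j(\varepsilon)|\le c'\langle\varepsilon\rangle^{-\nu-1}\|\pi_k^+(\varepsilon)-\pi_k^-(\varepsilon)\|_1,
$$

which is integrable by (4.5). By dominated convergence in (5.5), the double limit in (5.4) exists and equals $\sum_j\int F_j(\varepsilon)\,\mathrm d\varepsilon/2\pi$.

*Step 3: identification of the integrand.* By cyclicity of the trace, $F_j=\operatorname{tr}_{\mathfrak h_j(\varepsilon)}(t_j\,w_j^{-*}d_kw_j^-)$. Proposition 4.2(ii) gives

$$
\pi_k^+w_j^-=w_k^+s_{kj},\qquad \pi_k^-w_j^-=\delta_{kj}w_j^-,\qquad p_k^+s_{kj}=s_{kj}.
$$

Using (5.3), we conclude that

$$
w_j^{-*}d_kw_j^-=s_{kj}^*\,w_k^{+*}qw_k^+\,s_{kj}-\delta_{kj}\,w_j^{-*}qw_j^-=s_{kj}^*\,q_k\,s_{kj}-\delta_{kj}\,p_j^-q_jp_j^-.
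$$

Thus $F_j$ is the integrand in (5.4). ∎

## References

[AEGSS] J. E. Avron, A. Elgart, G. M. Graf, L. Sadun, K. Schnee: Adiabatic charge pumping in open quantum systems. Comm. Pure Appl. Math. **57**, 528–561 (2004).

[AJPP] W. Aschbacher, V. Jakšić, Y. Pautrat, C.-A. Pillet: Transport properties of quasi-free fermions. J. Math. Phys. **48**, 032101 (2007).

[BILP] M. Büttiker, Y. Imry, R. Landauer, S. Pinhas: Generalized many-channel conductance with application to small rings. Phys. Rev. B **31**, 6207–6215 (1985).

[BP] R. Ben Sâad, C.-A. Pillet: A geometric approach to the Landauer-Büttiker formula. arXiv:1402.1480 (2014).

[BS] M. Sh. Birman, M. Z. Solomjak: *Spectral Theory of Self-Adjoint Operators in Hilbert Space.* Reidel, Dordrecht (1987).

[CNWZ] H. D. Cornean, H. Neidhardt, L. Wilhelm, V. A. Zagrebnov: The Cayley transform applied to non-interacting quantum transport. J. Funct. Anal. **266**, 1421–1475 (2014); arXiv:1212.4965.

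[CP] R. W. Carey, J. D. Pincus: Commutators, symbols and determining functions. J. Funct. Anal. **19**, 50–80 (1975).

[K] T. Kato: Smooth operators and commutators. Studia Math. **31**, 535–546 (1968).

[L] R. Landauer: Spatial variation of currents and fields due to localized scatterers in metallic conduction. IBM J. Res. Dev. **1**, 223–231 (1957).

[ML] Th. Martin, R. Landauer: Wave-packet approach to noise in multichannel mesoscopic systems. Phys. Rev. B **45**, 1742–1755 (1992).

[N] G. Nenciu: Independent electron model for open quantum systems: Landauer-Büttiker formula and strict positivity of the entropy production. J. Math. Phys. **48**, 033302 (2007); arXiv:math-ph/0610074.

[P] D. B. Pearson: A generalization of the Birman trace theorem. J. Funct. Anal. **28**, 182–186 (1978).

[R] D. Ruelle: Natural nonequilibrium states in quantum statistical mechanics. J. Stat. Phys. **98**, 57–75 (2000).

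[RS] M. Reed, B. Simon: *Methods of Modern Mathematical Physics III: Scattering Theory.* Academic Press, New York (1979).

[V] D. Voiculescu: Some results on norm-ideal perturbations of Hilbert space operators. J. Operator Theory **2**, 3–37 (1979).
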